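# A short proof of Dereich's error bounds for multilevel Monte Carlo with Gaussian correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich (2011) bounded the worst-case error of multilevel Monte Carlo algorithms for Lévy-driven SDEs in which the small jumps are replaced by a Brownian motion. His proof rests on Zaitsev's multidimensional Komlós–Major–Tusnády (KMT) theorem. We prove the same bounds, with the same logarithmic factors and for the same algorithms, using only textbook stochastic calculus. Only increments are coupled, and one Gronwall argument gives both the bias and the variances. The uniform ellipticity assumption of the original theorem is not needed.

## 1. The theorem

Write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the supremum norm on $[0,1]$, and $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$. Let
$$X_t=\Sigma W_t+L_t+bt$$
be a Lévy process in $\mathbb R^d$. Here $W$ is a standard Brownian motion, and $L$ is the compensated sum of jumps, with Lévy measure $\nu$ satisfying $\int|x|^2\nu(dx)<\infty$. Let $a:\mathbb R^{d'}\to\mathbb R^{d'\times d}$ be Lipschitz, and let
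$$Y_t=y_0+\int_0^t a(Y_{s-})\,dX_s .$$
The task is to compute $\mathbb Ef(Y)$ for $f\in\mathrm{Lip}(1)$, the class of Borel functions on the Skorokhod space $D[0,1]$ that are 1-Lipschitz for $\|\cdot\|$.

**The algorithms** of [5] combine the multilevel method [11, 12] with the Gaussian correction of [2]. An algorithm is specified by positive integers $m,N_1,\dots,N_m$ and decreasing positive sequences $(\varepsilon_k)_{k\le m}$ and $(h_k)_{k\le m}$. Let $L^k$ be the compensated sum of the jumps of size at least $h_k$, and put
$$X^k_t=\Sigma W_t+L^k_t+bt,\qquad C_k=\int_{|x|<h_k}xx^\top\nu(dx).$$
Let $G$ be a Brownian motion with covariance $C_m$, independent of $X$. Level $k$ uses the grid
$$T_0=0,\qquad T_{j+1}=(T_j+\varepsilon_k)\wedge\inf\{t>T_j: L^k_t\ne L^k_{t-}\}.$$
Its Euler scheme $\Upsilon^k$ starts at $y_0$, is constant on each $[T_j,T_{j+1})$, and satisfies
$$\Upsilon^k_{T_{j+1}}=\Upsilon^k_{T_j}+a(\Upsilon^k_{T_j})\big((X^k+G)_{T_{j+1}}-(X^k+G)_{T_j}\big).\tag{1}$$

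The output $\widehat S(f)$ is a sum of $m$ independent sample means. The $k$th averages $N_k$ independent copies of $f(\Upsilon^k)-f(\Upsilon^{k-1})$, with the convention $f(\Upsilon^0)=0$. Define
$$\operatorname{cost}(\widehat S)=\sum_{k=1}^mN_k\big(\nu(|x|\ge h_k)+\varepsilon_k^{-1}+1\big),\qquad
\operatorname{err}(\tau)=\inf_{\operatorname{cost}(\widehat S)\le\tau}\ \sup_{f\in \mathrm{Lip}(1)}\|\widehat S(f)-\mathbb Ef(Y)\|_2 .$$

Constants implied by $\lesssim$ depend only on the SDE and on the function $g$ below. Constants written $c_d$ depend only on $d$.

**Theorem.** *Let $g$ be a decreasing bijection of $(0,\infty)$ and let $\gamma>1$. Suppose that*
$$\int\Big(\frac{|x|^2}{h^2}\wedge1\Big)\nu(dx)\le g(h)\ \text{ for all }h>0,\qquad g\Big(\frac{\gamma h}2\Big)\ge2g(h)\ \text{ for all small }h.\tag{2}$$
*Then there is $c>0$ such that, whenever $2\le u\le c\tau$,*
$$\operatorname{err}(\tau)^2\lesssim g^{-1}(u)^2\Big(\sqrt u\,\log u+\frac{u^2}\tau\Big)+|\Sigma|^2\,\frac{\log u}u.\tag{3}$$
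*In particular, the following hold as $\tau\to\infty$.*

**(I)** *If $\Sigma=0$, or if $g^{-1}(u)\gtrsim u^{-3/4}$ as $u\to\infty$, then*
$$\operatorname{err}(\tau)\lesssim g^{-1}\big((\tau\log\tau)^{2/3}\big)\,\tau^{1/6}(\log\tau)^{2/3}.$$

**(II)** *If $g^{-1}(u)\lesssim u^{-3/4}$ as $u\to\infty$, then*
$$\operatorname{err}(\tau)\lesssim\sqrt{\frac{\log\tau}{g^*(\tau)}},\qquad\text{where}\quad g^*(\tau)=\inf\Big\{u\ge2:\frac{u^3g^{-1}(u)^2}{\log u}\ge\tau\Big\}.$$

Statements (I) and (II) are Theorem 1.1 of [5] with its Assumption UE removed.

In [5] the infimum defining $g^*$ runs over $u>1$. Read literally, this gives $g^*\equiv1$, since $\log u\to0$ as $u\downarrow1$. We prove the intended, stronger statement. Any fixed cutoff above 1 gives the same $g^*(\tau)$ for large $\tau$.

## 2. Previous work and what is new

**The known proof.** To my knowledge, the only previous proof of (I) and (II) is Dereich's [5].

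- It assumes uniform ellipticity (UE): the small jumps lie in a fixed subspace, on which their covariance has bounded condition number as the cutoff tends to zero.
- It derives a pathwise coupling with exponential moments from Zaitsev's theorem [15], and applies it on a second random grid.
- It bounds the bias through four auxiliary processes and five propositions.
- It imports the variance bounds from Dereich and Heidenreich [6].

**Coupling increments.** Fournier [10] coupled the small jumps with Gaussian variables one Euler step at a time, using Rio's Wasserstein central limit theorem [14]. He worked in dimension one with bounded $a$. For $n$ steps and cutoff $h$, he obtained a squared error $O(n^{-1}+nh^2)$ at the grid points. Related results are due to Zhang [16], in several dimensions under a Cramér condition, and to Bossy and Maurer [4], for time-inhomogeneous equations. We use Fournier's idea, but on blocks much longer than the Euler step. This separation of scales produces the rates above.

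**Wasserstein central limit theorems.** Eldan, Mikulincer and Zhai [7] treated bounded summands with arbitrary covariance, losing a logarithmic factor. Fang, Su, Wang and Wang [8] recently removed that factor. Their theorem, with the limiting argument of [10, Corollary 5], implies Lemma 1 below even without its logarithm, so the statement of Lemma 1 is not new. Their proof uses the Föllmer process, followed by exchangeable pairs, truncation, a Hermite expansion and tensor estimates.

**What is new** is a short proof of the whole theorem that invokes none of these results. There are three simplifications.

1. *No KMT construction is needed.* We couple the increments over deterministic blocks. The oscillation inside the blocks is already within the target error (Lemma 2).
2. *The increment coupling is proved directly.* For an infinitely divisible law, the single identity (6) controls the Föllmer drift. It replaces everything that follows the Föllmer step in [8].
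3. *One comparison gives both bias and variance.* Proposition 3 compares the solution directly with the Euler scheme. With one block it bounds the variances, and with about $2^{m/2}$ blocks it bounds the bias.

Because UE is not used, the theorem now also covers drivers such as independent truncated stable coordinates with different indices.

We take for granted only the basic theory of Lévy processes and Lipschitz SDEs, the Itô isometry, the inequalities of Doob and Gronwall, and Lévy's characterization of Brownian motion.

## 3. Gaussian approximation of one increment

**Lemma 1.** *Let $\mu$ be a Lévy measure on $\{x\in\mathbb R^d:|x|\le h\}$, let $C=\int xx^\top\mu(dx)$, and let $Z$ have characteristic function*
$$\mathbb Ee^{i\theta\cdot Z}=\exp\int(e^{i\theta\cdot x}-1-i\theta\cdot x)\,\mu(dx).\tag{4}$$
*Then $Z$ can be coupled with $Z'\sim N(0,C)$ so that*
$$\mathbb E|Z-Z'|^2\le c_d\,h^2\log\big(e+h^{-2}\operatorname{tr}C\big).$$

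Step 1 below is Föllmer's construction [9, 13]. The resulting formula (5) appears in [8, Section 3], and a similar bound appears in [7]. Step 2 combines the Stein identity for infinitely divisible laws (see [1]) with Bonis's idea [3] of moving differences onto the Gaussian noise. Both steps are proved in full.

**Proof.** By scaling, assume $h=1$. Put $A=C+I$. Let $\zeta\sim N(0,I)$ and let $V$ be a Brownian motion with covariance $A$, with $Z,\zeta,V$ independent.

*Step 1: the coupling.* For $0\le t<1$ put
$$\xi_t=Z+\zeta-\int_0^t\frac{dV_s}{1-s},\qquad U_t=V_t+\int_0^t\xi_s\,ds .$$
Then $\xi$ is a martingale in the filtration $\sigma(Z,\zeta,V_s:s\le t)$, and $\mathbb E|\xi_t|^2=\operatorname{tr}A/(1-t)$. In particular $\int_0^1\|\xi_t\|_2\,dt<\infty$. Integration by parts gives
$$U_t=t(Z+\zeta)+V^\circ_t,\qquad V^\circ_t=(1-t)\int_0^t\frac{dV_s}{1-s}.$$
The process $V^\circ$ is a Brownian bridge, with $\operatorname{cov}(V^\circ_s,V^\circ_t)=s(1-t)A$ for $s\le t$. Thus $U_1=Z+\zeta$.

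Let $v_t=\mathbb E[\xi_t\mid U_t]$, which by Bayes' formula is a Borel function of $(t,U_t)$. Let $\mathcal U_t=\sigma(U_s:s\le t)$. The process $U_s-\frac stU_t=V^\circ_s-\frac stV^\circ_t$, $s\le t$, is independent of $(Z,\zeta,V_t^\circ)$, hence of $(\xi_t,U_t)$. Therefore $v_t=\mathbb E[\xi_t\mid\mathcal U_t]$. By the tower property, both $v$ and
$$B_t:=U_t-\int_0^tv_s\,ds=V_t+\int_0^t(\xi_s-v_s)\,ds$$
are $(\mathcal U_t)$-martingales.

The martingale $B$ is continuous with bracket $tA$, so $B_1\sim N(0,A)$ by Lévy's characterization. Since $\mathbb E[v_s\cdot v_t]=\mathbb E|v_{s\wedge t}|^2$,
$$\mathbb E|Z+\zeta-B_1|^2=\mathbb E\Big|\int_0^1v_t\,dt\Big|^2=2\int_0^1(1-t)\,\mathbb E|v_t|^2\,dt.\tag{5}$$

*Step 2: the drift is small.* Fix $t\in(0,1)$ and write $U_t=t(Z+\Gamma)$. The vector $\Gamma=\zeta+V^\circ_t/t$ is independent of $Z$ and Gaussian, with covariance $Q=I+\frac{1-t}tA$. For $|x|\le1$ put
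$$\ell_x=x^\top Q^{-1}\Gamma,\qquad q_x=\mathbb E\ell_x^2=x^\top Q^{-1}x\le|x|^2\le1 .$$
The covariance of $\xi_t-Z=\zeta-V^\circ_t/(1-t)$ with $\Gamma$ is $I-A=-C$. Gaussian regression therefore gives
$$\mathbb E[\xi_t\mid Z,\Gamma]=Z-CQ^{-1}\Gamma=Z-\int x\,\ell_x\,\mu(dx).$$

Next, for every $\theta\in\mathbb R^d$,
$$\mathbb E\big[Ze^{i\theta\cdot(Z+\Gamma)}\big]
=\mathbb E\big[e^{i\theta\cdot(Z+\Gamma)}\big]\int x\,(e^{i\theta\cdot x}-1)\,\mu(dx)
=\mathbb E\Big[e^{i\theta\cdot(Z+\Gamma)}\int x\,(e^{\ell_x-q_x/2}-1)\,\mu(dx)\Big].$$
The first equality comes from differentiating (4). The second holds because the density $e^{\ell_x-q_x/2}$ shifts $\Gamma$ by $x$. Fubini's theorem applies since $\|e^{\ell_x-q_x/2}-1\|_2^2=e^{q_x}-1\le2|x|^2$.

By uniqueness of Fourier transforms, $Z$ and the last $\mu$-integral have the same conditional expectation given $Z+\Gamma$. Hence
$$v_t=\mathbb E\Big[\int x\,\big(e^{\ell_x-q_x/2}-1-\ell_x\big)\,\mu(dx)\ \Big|\ U_t\Big].\tag{6}$$
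Now $\mathbb E(e^{\ell_x-q_x/2}-1-\ell_x)^2=e^{q_x}-1-q_x\le q_x^2$. By Minkowski's inequality and $Q\succeq(1-t)C$,
$$\|v_t\|_2\le\int q_x\,\mu(dx)=\operatorname{tr}(CQ^{-1})\le\frac d{1-t}.$$

*Step 3: conclusion.* We also have $\mathbb E|v_t|^2\le\mathbb E|\xi_t|^2=\operatorname{tr}A/(1-t)$. So (5) is at most
$$2\int_0^1\min\Big(\frac{d^2}{s},\operatorname{tr}A\Big)ds\le2+2d^2\log\operatorname{tr}A .$$
Put $Z'=C^{1/2}A^{-1/2}B_1\sim N(0,C)$. Then $\mathbb E|B_1-Z'|^2=|A^{1/2}-C^{1/2}|^2\le d$, and $\mathbb E|\zeta|^2=d$. The triangle inequality finishes the proof. ∎

## 4. Oscillation over short intervals

The next lemma is a standard exponential estimate followed by a decoupling. The decoupling is a continuous-time form of an inequality from [6].

**Lemma 2.** *Let $M$ be a centered Lévy process in $\mathbb R^d$ with respect to a filtration satisfying the usual conditions. Suppose that $\mathbb E|M_1|^2\le\sigma^2$ and that its jumps are bounded by $h\ge0$. Let $H$ be an adapted càdlàg matrix-valued process. Then for every integer $n\ge1$,*
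$$\mathbb E\sup_{\substack{0\le s\le t\le1\\ t-s\le1/n}}|H_s(M_t-M_s)|^2\le c_d\,\mathbb E\|H\|^2\,\Big(\frac{\sigma^2}n\log(en)+h^2\log^2(en)\Big).$$

**Proof.** Let $\omega(M)$ be the supremum of $|M_t-M_s|$ over the same pairs $(s,t)$. We first bound $\mathbb E\,\omega(M)^2$. Working coordinatewise, we may assume $d=1$, and also $\sigma>0$. We have $\omega(M)\le3S$, where
$$S=\max_{0\le j<n}\ \sup_{0\le s\le1/n}|M_{j/n+s}-M_{j/n}|.$$

Let $\lambda>0$ with $\lambda h\le1$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the Lévy–Khintchine formula gives $\mathbb Ee^{\pm\lambda M_{1/n}}\le e^{\lambda^2\sigma^2/n}$. Apply Jensen's inequality to the convex function $y\mapsto\cosh\sqrt y$, and then Doob's $L^2$ inequality to the submartingales $e^{\pm\lambda M/2}$. This yields
$$\tfrac12e^{\lambda\|S\|_2}\le\mathbb E\cosh(\lambda S)\le\mathbb Ee^{\lambda S}\le8n\,e^{\lambda^2\sigma^2/n}.$$
Choosing $1/\lambda=h+\sigma/\sqrt{n\log(16n)}$, we get
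$$\|S\|_2\le h\log(16n)+2\sigma\sqrt{\log(16n)/n}.$$

To insert $H$, define the stopping times $\rho_r=\inf\{s\in[0,1]:|H_s|^2>r\}$, with $\inf\emptyset=\infty$. If $r<|H_s|^2$, then $\rho_r\le s$. So for all admissible $(s,t)$,
$$|H_s|^2|M_t-M_s|^2\le\int_0^\infty\mathbf 1_{\{\rho_r\le1\}}\ \omega\big(M_{\rho_r+\cdot}-M_{\rho_r}\big)^2\,dr .$$
Since $\{\rho_r\le1\}=\{\|H\|^2>r\}$, the strong Markov property shows that the right side has mean $\mathbb E\|H\|^2\cdot\mathbb E\,\omega(M)^2$. ∎

## 5. Comparing the solution with the Euler scheme

From now on take $\varepsilon_k=2^{-k}$ and $h_k=g^{-1}(2^k)$, as in [5]. The first condition in (2) gives
$$\nu(|x|\ge h_k)\le2^k,\qquad F_k:=\operatorname{tr}C_k\le2^kh_k^2.\tag{7}$$
Also $F_k\le\int|x|^2\nu(dx)\lesssim1$.

The second condition gives $h_{k+1}\ge\gamma h_k/2$ for large $k$. Thus $2^jh_j\lesssim\gamma^{j-k}2^kh_k$ for $0\le j\le k$, and so
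$$\gamma^k\lesssim2^kh_k,\qquad h_{k-1}\lesssim h_k,\qquad\sum_{j=0}^k2^jh_j\lesssim2^kh_k.\tag{8}$$
Between its jumps, $X^k$ has drift $b_k=b-\int_{|x|\ge h_k}x\,\nu(dx)$. By (7) and (8),
$$|b_k|\le|b|+\int_{|x|\ge h_0}|x|\,\nu(dx)+\sum_{j=1}^k2^jh_{j-1}\lesssim2^kh_k.\tag{9}$$

We will use the following consequence of the Itô isometry and the Doob and Cauchy–Schwarz inequalities. For a square-integrable Lévy process $M$, a predictable process $H$, and $0\le s\le t\le1$,
$$\mathbb E\sup_{s\le r\le t}\Big|\int_s^rH\,dM\Big|^2\le8\,\mathbb E|M_1|^2\int_s^t\mathbb E|H_r|^2\,dr.\tag{10}$$

**Proposition 3.** *Let $k\ge1$ and $1\le n\le2^{k/2}$ be integers, and let $J=L-L^k$, so that $X=X^k+J$. Let $G$ be any centered Brownian motion with $\mathbb E|G_1|^2\le F_k$, and define $\Upsilon=\Upsilon^k$ by (1). Suppose that the pair $(J,G)$ is independent of $(W,L^k)$, and that its increment paths over the blocks $[j/n,(j+1)/n]$ are i.i.d. Then*
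$$\mathbb E\|Y-\Upsilon\|^2\lesssim n\,\mathbb E|J_{1/n}-G_{1/n}|^2+\eta,\qquad\text{where}\quad\eta=\frac{2^kh_k^2}n\log(en)+|\Sigma|^2k2^{-k}.$$

**Proof.** Inside a block, $J$ and $G$ may depend on each other arbitrarily. In Steps 1 and 2 we therefore treat $Y$ in the filtration of $(W,L^k,J)$ and $\Upsilon$ in that of $(W,L^k,G)$. Each of these triples is a Lévy process. Note that $n\le2^{k/2}$ implies $k^2h_k^2\lesssim\eta$ and $\log(en)\lesssim k$.

*Step 1: moments and interpolation.* Let $\iota(t)$ be the last grid point $T_j\le t$, and put
$$\bar\Upsilon_t=y_0+\int_0^ta(\Upsilon_{s-})\,d(X^k+G)_s,$$
so that $\Upsilon_t=\bar\Upsilon_{\iota(t)}$. We have $\mathbb E|X_1^k+G_1|^2\le\mathbb E|X_1|^2$, and $a$ has linear growth. So (10) and Gronwall's inequality, applied after stopping at the exit from a large ball, give the usual bounds
$$\mathbb E\|Y\|^2+\mathbb E\|\bar\Upsilon\|^2\lesssim1,\qquad\mathbb E|Y_t-Y_s|^2+\mathbb E|\bar\Upsilon_t-\bar\Upsilon_s|^2\lesssim|t-s|.\tag{11}$$

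The process $X^k$ has no jump in $(\iota(t),t]$, and $t-\iota(t)\le2^{-k}$. With $M=\Sigma W+G$ we thus have
$$\bar\Upsilon_t-\Upsilon_t=a(\Upsilon_{\iota(t)})\big(M_t-M_{\iota(t)}+b_k(t-\iota(t))\big).$$
Apply Lemma 2 with $h=0$ and with $2^k$ in place of $n$. Together with (7), (9) and (11), it gives
$$\mathbb E\|\bar\Upsilon-\Upsilon\|^2\lesssim(|\Sigma|^2+F_k)\,k2^{-k}+h_k^2\lesssim\eta.\tag{12}$$

*Step 2: replacing two integrals by sums.* Put $t_j=j/n$, $[t]=\lfloor nt\rfloor/n$ and $\Delta_jM=M_{t_{j+1}}-M_{t_j}$. Let $(H,M)$ be either $(a(Y),J)$ or $(a(\Upsilon),G)$. Then
$$\int_0^tH_{s-}\,dM_s=\sum_{t_{j+1}\le t}H_{t_j}\Delta_jM+R^M_t,$$
where
$$R^M_t=H_{[t]}(M_t-M_{[t]})+\int_0^t\big(H-H_{[\cdot]}\big)_{s-}\,dM_s .$$
In both cases $\mathbb E\|H\|^2\lesssim1$ and $\mathbb E|H_s-H_{[s]}|^2\lesssim1/n+\eta$, by (11) and (12). Apply Lemma 2 to the first term of $R^M$ and (10) to the second:
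$$\mathbb E\|R^M\|^2\lesssim\frac{F_k}n\log(en)+h_k^2\log^2(en)+F_k\Big(\frac1n+\eta\Big)\lesssim\eta.\tag{13}$$

*Step 3: Gronwall.* With $D=a(Y)-a(\Upsilon)$, subtracting the two equations gives
$$Y_t-\Upsilon_t=\int_0^tD_{s-}\,dX^k_s+\sum_{t_{j+1}\le t}\Big(D_{t_j}\Delta_jJ+a(\Upsilon_{t_j})(\Delta_jJ-\Delta_jG)\Big)+R_t .$$
Here $R=R^J-R^G+\bar\Upsilon-\Upsilon$, so $\mathbb E\|R\|^2\lesssim\eta$ by (12) and (13).

By independence, $X^k$ remains a Lévy process in the joint filtration of $(W,L^k,J,G)$. The integrals against $X^k$ are limits of Riemann sums, so they are unchanged by passing to this filtration. Hence (10) applies to the first term.

The vector $(\Delta_jJ,\Delta_jG)$ is centered. It is independent of the paths of $W,L^k,J,G$ up to time $t_j$, which determine $Y_{t_j}$ and $\Upsilon_{t_j}$. Hence the sum is a discrete martingale, and Doob's inequality applies to it.

For $z(t)=\mathbb E\sup_{s\le t}|Y_s-\Upsilon_s|^2$, which is finite by (11), we obtain
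$$z(t)\lesssim\int_0^tz(s)\,ds+\frac{F_k}n\sum_{t_{j+1}\le t}z(t_j)+n\,\mathbb E|J_{1/n}-G_{1/n}|^2+\eta .$$
Since $z$ is nondecreasing, the second term is at most $F_k\int_0^tz(s)\,ds$. Gronwall's inequality finishes the proof. ∎

## 6. Proof of the theorem

Fix $m\ge1$ and $f\in\mathrm{Lip}(1)$. The expectations of the levels telescope, so
$$\|\widehat S(f)-\mathbb Ef(Y)\|_2^2=|\mathbb Ef(Y)-\mathbb Ef(\Upsilon^m)|^2+\sum_{k=1}^m\frac{\operatorname{var}\big(f(\Upsilon^k)-f(\Upsilon^{k-1})\big)}{N_k}.\tag{14}$$

**Variances.** In the algorithm, $G$ is independent of $X$, and $\mathbb E|G_1|^2=F_m\le F_k$ for $k\le m$. Proposition 3 with $n=1$, together with (7) and (8), gives
$$\mathbb E\|Y-\Upsilon^k\|^2\lesssim2^kh_k^2+k2^{-k}\lesssim2^kh_k^2 .$$
Since $h_{k-1}\lesssim h_k$, the triangle inequality yields, for $k\ge2$,
$$\operatorname{var}\big(f(\Upsilon^k)-f(\Upsilon^{k-1})\big)\lesssim2^kh_k^2.\tag{15}$$
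This also holds for $k=1$, because $\operatorname{var}f(\Upsilon^1)\le\mathbb E\|\Upsilon^1-y_0\|^2\lesssim1$.

**Bias.** The bias depends only on the laws of $Y$ and $\Upsilon^m$, so we may choose the coupling. Take $k=m$ and $n=\lfloor2^{m/2}\rfloor$. Apply Lemma 1 with $\mu=\frac1n\nu|_{\{|x|<h_m\}}$. By (7), it couples $J_{1/n}$ and $G_{1/n}$ so that
$$\mathbb E|J_{1/n}-G_{1/n}|^2\lesssim mh_m^2 .$$
Given these endpoints, draw each of the two paths on $[0,1/n]$ from its conditional law given its own endpoint. Concatenate independent copies of this pair of paths, independently of $(W,L^m)$.

Then $(W,L^m,J)$ and $(W,L^m,G)$ each have their original law, and hence so do $Y$ and $\Upsilon^m$. Proposition 3 gives
$$|\mathbb Ef(Y)-\mathbb Ef(\Upsilon^m)|^2\le\mathbb E\|Y-\Upsilon^m\|^2\lesssim m2^{m/2}h_m^2+|\Sigma|^2m2^{-m}.\tag{16}$$

**Sample sizes.** For $K\ge1$ take $N_k=\lceil Kh_k/h_m\rceil\le2Kh_k/h_m$. By (7) and (8), there is a constant $c_0$ such that
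$$\operatorname{cost}(\widehat S)\le3\sum_{k=1}^m2^kN_k\le c_0K2^m,\qquad\sum_{k=1}^m\frac{2^kh_k^2}{N_k}\le\frac{h_m}K\sum_{k=1}^m2^kh_k\lesssim\frac{2^mh_m^2}K.\tag{17}$$
Given $2\le u\le\tau/(2c_0)$, choose $m=\lceil\log_2u\rceil$ and $K=\tau/(2c_0u)$. Then $u\le2^m\le2u$ and $h_m\le g^{-1}(u)$, and the cost is at most $\tau$. Substituting (15)–(17) into (14) proves (3).

**Case (I).** By assumption, the last term of (3) is zero or is $\lesssim g^{-1}(u)^2\sqrt u\log u$. Take $u=(\tau\log\tau)^{2/3}$, which is admissible for large $\tau$. Both $\sqrt u\log u$ and $u^2/\tau$ are then of order $\tau^{1/3}(\log\tau)^{4/3}$. This proves (I).

**Case (II).** The function $\Phi(u)=u^3g^{-1}(u)^2/\log u$ is continuous on $[2,\infty)$. By (8), $ug^{-1}(u)\gtrsim u^{\log_2\gamma}$, so $\Phi(u)/u\to\infty$. Hence, for large $\tau$, the number $u=g^*(\tau)$ satisfies $\Phi(u)=\tau$ and $u=o(\tau)$, and it is admissible in (3). For this $u$,
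$$g^{-1}(u)^2\,\frac{u^2}\tau=\frac{\log u}u,\qquad g^{-1}(u)^2\sqrt u\,\log u\lesssim\frac{\log u}u,$$
where the second bound is the assumption of (II). Thus $\operatorname{err}(\tau)^2\lesssim(\log u)/u\le(\log\tau)/g^*(\tau)$. ∎

**Rates in terms of the Blumenthal–Getoor index.** Suppose that $\nu$ has index $\beta\ge1$. Take $p\in(\beta,2]$, or $p=2$ if $\beta=2$. Then
$$g(h)=\Big(1+\int|x|^p\,\nu(dx)\Big)h^{-p}$$
satisfies (2) with $\gamma=2^{1-1/p}$. Taking $p$ close to $\beta$ shows that $\operatorname{err}(\tau)\lesssim\tau^{-r}$

- for every $r<\frac{4-\beta}{6\beta}$, if $\Sigma=0$ or $\beta\ge\frac43$;
- for every $r<\frac{\beta}{6\beta-4}$, otherwise.

This is Corollary 1.2 of [5], again without UE.
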